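\documentclass{amsart}
\usepackage{amssymb}

\title{On the Tensor Product Semigroup of the Exceptional Groups: Congruence Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\Tens{\mathrm{Tens}}
\def\Mat{\mathrm{Mat}}

\begin{document}

\begin{abstract}
The triples of dominant weights of a complex simple group whose tensor product has a nonzero invariant form a semigroup. Kapovich and Millson conjectured that, if the weight and root lattices coincide, then this semigroup can be described by inequalities alone, without congruences. We obtain: (1) a disproof of this conjecture in type $F_4$, together with a determination, for every pair of nonzero dominant weights of $F_4$, of the congruences satisfied by all components of the stretched tensor products; (2) an explicit decomposition of the tensor product of two Cartan powers of the adjoint representation, which is the same in types $F_4$, $E_6$, $E_7$, and $E_8$; (3) proofs, for these tensor products, of the saturation conjecture in type $E$ and of the positivity conjecture of Chari, Fourier, and Sagaki.
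\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple group, and let $V_\lambda$ be its irreducible representation with highest weight $\lambda$. The triples $(\lambda,\mu,\nu)$ for which $V_\lambda\otimes V_\mu\otimes V_\nu$ has a nonzero invariant form the {\em tensor product semigroup} $\Tens(G)$. By the saturation theorem of Knutson and Tao \cite{KT}, in type $A$ this semigroup consists of all the integral triples in a certain cone whose sum lies in the root lattice. For arbitrary $G$, Kapovich and Millson \cite{KM} proved that $\Tens(G)$ is a finite union of sets defined by linear inequalities and congruences. They computed it in types $B_2$ and $G_2$, and stated a conjecture in three parts about the general case (Conjecture \ref{km} below).

The third part concerns the groups whose weight lattice is the root lattice, namely $G_2$, $F_4$, and $E_8$. It predicts that no congruences are needed for these groups. The computation in \cite{KM} confirms this for $G_2$, even though $\Tens(G_2)$ is not saturated.

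This paper contains the following results:
\begin{enumerate}
\item a disproof of the third part of the Kapovich-Millson conjecture (Corollary \ref{false}); more precisely, for all nonzero dominant weights $\lambda,\mu$ of $F_4$, we find the group generated by the pairs $(N,\nu)$ with $V_\nu\subset V_{N\lambda}\otimes V_{N\mu}$; it has index $4$ if both weights are multiples of the highest root $\theta$, and index $1$ otherwise (Theorem \ref{lattice});
\item a description of the algebra of highest weight vectors in $\bigoplus_{a,b}V_{a\theta}\otimes V_{b\theta}$ in types $F_4$, $E_6$, $E_7$, $E_8$ (Theorem \ref{ring}); this gives a formula for all the multiplicities (Theorem \ref{mult}) and three inequalities which decide when they are nonzero (Corollary \ref{support});
\item a proof of saturation for the triples $(a\theta,b\theta,\nu)$ in types $E_6$, $E_7$, $E_8$, and a proof of the Chari-Fourier-Sagaki inequalities for the products $V_{a\theta}\otimes V_{b\theta}$ in all four types (Section \ref{appl}).
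\end{enumerate}

Section \ref{prelim} fixes the notation and states the known facts that we use. In Section \ref{cartan}, we attach to two elements $x,y$ of the minimal nilpotent orbit a $3\times 3$ matrix, whose columns consist of three coordinates of $x$, $y$, and $[x,y]$. We show that the flag minors of this matrix, along with two bilinear forms, generate all highest weight vectors. The multiplicities thus become sums of weight multiplicities for $GL_3$. In type $F_4$, every generator has its weight in the lattice spanned by the long roots, and this is the source of the congruences. In Section \ref{cong}, we show that a congruence for a pair $(\lambda,\mu)$ forces an element of prime order to have a large fixed locus on a product of two flag varieties. A count of roots then excludes all the other pairs.

We now compare these results with earlier work. The first part of the conjecture asserts saturation in simply laced type. Outside type $A$, it was proved for $D_4$ by Kapovich, Kumar, and Millson \cite{KKM}, for $D_5$ and $D_6$ by Kiers \cite{Ki}, and recently for all $D_n$ in \cite{OAI}. For every $G$, saturation holds up to an explicit stretching factor \cite{KM2}. We prove the first part in type $E$ only for the family of triples mentioned above, and we do not settle the second part, which concerns regular triples.

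The study of tensor products through the highest weight vectors on a product of two cones is due to Littelmann \cite{Li} and Panyushev \cite{Pa}. We use their method, including the passage to a Levi subgroup in Lemma \ref{local}. The invariant theory of that Levi subgroup comes from Brion \cite{Br} and Landsberg-Manivel \cite{LM}. It describes the multiplicities when $a$ and $b$ are large compared with $(a+b)\theta-\nu$; the matrix above lets us treat all $a$ and $b$. The fact that the answer is independent of the group agrees with the picture of the exceptional series proposed by Deligne \cite{De}, which Cohen and de Man \cite{CdM} verified by computer for the first four tensor powers of the adjoint representation.

Chari, Fourier, and Sagaki \cite{CFS} proved their conjecture for multiples of a minuscule weight and in type $A_2$. In type $A$, the closely related conjecture of Lam, Postnikov, and Pylyavskyy was proved by Speyer \cite{Sp}. The groups $F_4$ and $E_8$ have no minuscule weights.

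\section{Preliminaries}\label{prelim}

This section collects the facts we need about root systems, the tensor product semigroup, and the minimal nilpotent orbit.

\subsection{Root systems}\label{roots}

Except in Subsection \ref{semigroup}, the group $G$ is simply connected of type $F_4$, $E_6$, $E_7$, or $E_8$. Let $\g$ be its Lie algebra, with Killing form $\kappa$. Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. We write $\Phi\supset\Phi^+$ for the roots and the positive roots, $\Lambda$ for the weight lattice, and $\omega_i$ for the fundamental weights in Bourbaki's numbering. Long roots have squared length $2$. We fix a root vector $e_\gamma$ for each root $\gamma$.

Let $\theta$ be the highest root. There is a unique simple root $\alpha$ not orthogonal to $\theta$, and it has a unique neighbor $\alpha'$ in the Dynkin diagram. The roots orthogonal to $\theta$ form a root system $\Phi_0$ of type $C_3$, $A_5$, $D_6$, or $E_7$, respectively; let $\delta$ be its highest root. The roots $\theta,\alpha,\alpha',\delta$ are long, and
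\begin{equation}\label{gram}
\langle\theta,\alpha\rangle=1\,,\quad \langle\alpha,\alpha'\rangle=\langle\alpha,\delta\rangle=-1\,,\quad
\langle\theta,\alpha'\rangle=\langle\theta,\delta\rangle=\langle\alpha',\delta\rangle=0\,.
\end{equation}
Thus $-\theta,\alpha,\alpha',\delta$ form a simple system of type $D_4$, and they are linearly independent. We set
\[\beta_1:=\theta\,,\qquad \beta_2:=\theta-\alpha\,,\qquad \beta_3:=\theta-\alpha-\alpha'\,.\]
Every other root has smaller height than these three. We also set
\[\eta_1:=\beta_1\,,\quad \eta_2:=\beta_1+\beta_2\,,\quad \eta_3:=\beta_1+\beta_2+\beta_3\,,\quad \eta_4:=\theta+\delta\,.\]
These weights are listed below.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & \eta_1&\eta_2&\eta_3&\eta_4\\ \hline
F_4&\omega_1&\omega_2&2\omega_3&2\omega_4\\
E_6&\omega_2&\omega_4&\omega_3+\omega_5&\omega_1+\omega_6\\
E_7&\omega_1&\omega_3&\omega_4&\omega_6\\
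E_8&\omega_8&\omega_7&\omega_6&\omega_1
\end{array}
\end{equation}
They are all self-dual. In type $F_4$, they form a basis of the lattice $\Lambda_{\rm long}$ spanned by the long roots, which has index $4$ in $\Lambda$.

\subsection{The tensor product semigroup}\label{semigroup}

For any simply connected simple group $G$, let
\[\Tens(G):=\{(\lambda,\mu,\nu)\mid (V_\lambda\otimes V_\mu\otimes V_\nu)^G\ne 0\}\,.\]
A subset of $\Lambda^3$ is {\em elementary} if it is defined by finitely many linear inequalities, not necessarily homogeneous, and congruences. By \cite[Theorem 1.1]{KM}, the set $\Tens(G)$ is a finite union of elementary sets.

We say that {\em saturation holds} for a triple $\sigma$ of dominant weights if the following implication is true: if the sum of the three weights lies in the root lattice and $N\sigma\in\Tens(G)$ for some $N\ge1$, then $\sigma\in\Tens(G)$.

\begin{conjecture}\cite[Conjecture 1.4]{KM}\label{km}
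{\rm (1)} If $G$ is simply laced, then saturation holds for all triples.

{\rm (2)} For any $G$, saturation holds for all triples of regular weights.

{\rm (3)} If $\Lambda$ is the root lattice, then $\Tens(G)$ is a finite union of elementary sets defined by inequalities only.
\end{conjecture}

\subsection{The minimal nilpotent orbit}

Let $X\subset\g$ be the closure of the orbit $G\cdot e_{-\theta}$. It contains all long root vectors, and its graded coordinate ring is $\C[X]=\bigoplus_{a\ge0}V_{a\theta}$ (see \cite{VP}). Therefore the multiplicity $c_{a,b}(\nu)$ of $V_\nu$ in $V_{a\theta}\otimes V_{b\theta}$ is the dimension of the component of bidegree $(a,b)$ and weight $\nu$ in the algebra
\[A:=\C[X\times X]^U\,.\]

Pairing with $\theta$ defines a grading $\g=\g_{-2}\oplus\cdots\oplus\g_2$, in which $\g_2=\C e_\theta$. Let $G_0\subset G$ be the semisimple subgroup with root system $\Phi_0$. Set $U_0:=U\cap G_0$ and $U_+:=\exp(\g_1\oplus\g_2)$, so that $U=U_0\ltimes U_+$. The $G_0$-module $\g_1$ is irreducible, of dimension $14$, $20$, $32$, or $56$, respectively.

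\begin{theorem}\cite{Br,LM}\label{brion}
The algebra $\C[\g_1]^{U_0}$ is a polynomial algebra on five homogeneous highest weight vectors, of degrees $1,2,3,4,4$. They generate the following $G_0$-modules, in this order: $\g_1^*$, the adjoint module, $\g_1^*$, the trivial module, and the highest component of $\bigwedge^2\g_1^*$.
\end{theorem}

The two highest weights of $\g_1^*$ are $-\alpha$ and $-\alpha-\alpha'$. A weight of $T$ is determined by its restriction to $T\cap G_0$ and by its pairing with $\theta$, which for a function on $\g_1$ is minus the degree. Hence, after adjoining the coordinate on $\g_2$, we see that
\[R:=\C[\g_1\oplus\g_2]^{U_0}\]
is a polynomial algebra on six $T$-eigenvectors, whose weights are the negatives of
\begin{equation}\label{depths}
\alpha\,,\quad \theta\,,\quad \theta-\delta\,,\quad \theta+2\alpha+\alpha'\,,\quad \theta+\alpha\,,\quad 2\theta\,.
\end{equation}

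\section{Cartan Powers of the Adjoint Representation}\label{cartan}

Here we determine the algebra $A$ and read off the multiplicities $c_{a,b}(\nu)$.

\subsection{The generators}

For $i=1,2,3$, let $\ell_i(v):=\kappa(e_{\beta_i},v)$; this is a linear form on $\g$ of weight $\beta_i$. Let $S\cong SL_3$ be the subgroup of $G$ with simple roots $\alpha,\alpha'$. The span of the three forms $\ell_i$ is an irreducible $S$-module. It is also stable under $U$, and both $U$ and $U\cap S$ act on it through the full unitriangular group. For $(x,y)\in X\times X$, define
\[M(x,y):=\begin{pmatrix}
\ell_1(x)&\ell_1(y)&\ell_1([x,y])\\
\ell_2(x)&\ell_2(y)&\ell_2([x,y])\\
\ell_3(x)&\ell_3(y)&\ell_3([x,y])
\end{pmatrix}.\]
The minors of $M$ which use its first one, two, or three rows belong to $A$. Let $(s,t,z)$ be the first row of $M$. Let $f$ and $g$ be the minors in the first two rows with column sets $\{1,2\}$ and $\{1,3\}$, respectively, and let $k:=\det M$.

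We need two further elements of $A$. The first one is $q(x,y):=\kappa(x,y)$. For the second one, note that $\delta$ is an extremal weight of $\g$ and that $\theta+\delta$ is dominant, so $V_{\theta+\delta}$ occurs in $\g\otimes\g$. Let $h\in A$ be a corresponding highest weight vector of bidegree $(1,1)$. By (\ref{table}), the weight $\eta_4$ is orthogonal to $\alpha$ and $\alpha'$, so both $h$ and $q$ are $S$-invariant. The bidegrees and weights of these elements are as follows.
\begin{equation}\label{gens}
\begin{array}{cccccccc}
s&t&f&z&h&k&g&q\\ \hline
(1,0)&(0,1)&(1,1)&(1,1)&(1,1)&(2,2)&(2,1)&(1,1)\\
\eta_1&\eta_1&\eta_2&\eta_1&\eta_4&\eta_3&\eta_2&0
\end{array}
\end{equation}

\begin{lemma}\label{points}
{\rm (1)} There is a point of $X\times X$ at which $z$ vanishes, while $s,t,f,g,q$ do not.

{\rm (2)} The functions $z$ and $k$ are nonzero.
\end{lemma}

\begin{proof}
We take $x=e_{-\theta}$ throughout. The first column of $M$ is then $(s,0,0)$, with $s\ne0$. Let $y_\gamma$ be the coefficient of $e_\gamma$ in $y$, and let $\sim$ denote equality up to a nonzero constant factor. Since $\ell_i([x,y])=\kappa([e_{\beta_i},e_{-\theta}],y)$, we have
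\[\ell_i(y)\sim y_{-\beta_i}\,,\qquad \ell_2([x,y])\sim y_{\alpha}\,,\qquad \ell_3([x,y])\sim y_{\alpha+\alpha'}\,.\]
It follows that
\[t\sim y_{-\theta}\,,\quad f\sim y_{-\beta_2}\,,\quad g\sim y_\alpha\,,\quad q\sim y_\theta\,,\quad z=\kappa([e_\theta,e_{-\theta}],y)\,.\]

Consider the subalgebra $\mathfrak{sl}_3\subset\g$ with simple roots $\alpha,\beta_2$ and highest root $\theta$. Its matrices $y=(y_{ij})$ of rank one are conjugate to $e_\theta$, so they lie in $X$. On this subalgebra we have $z\sim y_{11}-y_{33}$. The matrix with all three rows equal to $(1,-2,1)$ proves (1). The matrix with all three rows equal to $(1,-1,0)$ shows that $z\ne0$.

In order to treat $k$, let $\gamma_1:=\beta_2-\delta$ and $\gamma_2:=\alpha+\alpha'+\delta$. By (\ref{gram}), these are long roots, and
\[\langle\gamma_1,\gamma_2\rangle=0\,,\qquad \langle\gamma_1,\beta_2\rangle=\langle\gamma_2,\beta_2\rangle=1\,.\]
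Hence the element $y:=\exp(\mathrm{ad}\,e_{\gamma_1})\exp(\mathrm{ad}\,e_{\gamma_2})\,e_{-\beta_2}$ of $X$ has exactly four nonzero components. Their weights are
\[-\beta_2\,,\qquad \gamma_1-\beta_2\,,\qquad \gamma_2-\beta_2\,,\qquad \gamma_1+\gamma_2-\beta_2=\alpha+\alpha'\,.\]
The root $-\beta_3=\alpha'-\beta_2$ is not among them. Thus $M(x,y)$ is upper triangular with nonzero diagonal entries, and $k(x,y)\ne0$.
\end{proof}

\begin{lemma}\label{local}
The eight elements in {\rm (\ref{gens})} are algebraically independent, and
\[A[s^{-1},t^{-1}]=\C[s^{\pm1},t^{\pm1},f,z,h,k,g,q]\,.\]
\end{lemma}

\begin{proof}
The subset of $X$ on which $\ell_1\ne0$ is the cone over the big cell, with the origin removed. It is isomorphic to $\C^*\times U_+$ via $(c,u)\mapsto c\,u\cdot e_{-\theta}$. The group $U_+$ acts on the second factor by left translation. Since $U_0$ fixes $e_{-\theta}$, it acts by conjugation. Therefore the $U$-invariant functions on the set where $st\ne0$ are generated by $s^{\pm1}$, $t^{\pm1}$, and the $U_0$-invariant functions of $\log(u_1^{-1}u_2)$. In other words,
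\[A[s^{-1},t^{-1}]=R[s^{\pm1},t^{\pm1}]\,,\]
where $R$ is identified, $T$-equivariantly, with the component of bidegree $(0,0)$.

Given $F\in A$ of bidegree $(a,b)$ and weight $\nu$, the element $\overline{F}:=s^{-a}t^{-b}F$ of $R$ has weight $\nu-(a+b)\theta$. By (\ref{gens}), the weights of $\overline f,\overline z,\overline h,\overline k,\overline g,\overline q$ are the negatives of those in (\ref{depths}), in the same order.

The first four weights in (\ref{depths}) are linearly independent, and the last two are sums of two of the first two. Hence each of the first four corresponding weight spaces of $R$ is spanned by a generator. The functions $f,z,h,k$ are nonzero by Lemma \ref{points} and the choice of $h$, so we may take $\overline f,\overline z,\overline h,\overline k$ as these generators. The two remaining weight spaces are two-dimensional. One is spanned by a generator and $\overline z\overline f$, and the other by a generator and $\overline z^{\,2}$. By Lemma \ref{points} (1), neither $\overline g$ nor $\overline q$ is divisible by $\overline z$. Thus they may be taken as the last two generators.
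\end{proof}

\subsection{The algebra of highest weight vectors}

Let $S$ act on $\Mat_3\times\C^2$ by row operations on the first factor and trivially on the second one, in such a way that the map
\[\Psi\::\:X\times X\rightarrow \Mat_3\times\C^2\,,\qquad \Psi:=(M,h,q)\]
is $S$-equivariant. Let
\[A':=\C[\Mat_3\times\C^2]^{U\cap S}\,.\]
This is a domain of dimension $9+2-3=8$. We have $\Psi^*(A')\subseteq A$, because $U$ and $U\cap S$ act through the same group on the span of the forms $\ell_i$.

\begin{theorem}\label{ring}
The map $\Psi^*\::\:A'\rightarrow A$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{local}, the image of $A'$ has transcendence degree at least $8$, so $\Psi^*$ is injective on $A'$. The kernel of $\Psi^*$ on $\C[\Mat_3\times\C^2]$ is then an $S$-module without highest weight vectors. Hence it is zero, and $\Psi$ is dominant.

The image of $\Psi$ is constructible, dense, and $S$-stable, so its interior $\Omega$ is a nonempty $S$-stable open set. Denote the matrix coordinates by $m_{ij}$. The $S$-translates of the hyperplane $m_{11}=0$ cover the whole space, so $\Omega$ meets this hyperplane in a dense subset. Now suppose that $F\in A'$ and that $\Psi^*F$ is divisible by $s=\Psi^*m_{11}$. Then $F$ vanishes on this dense subset. Therefore $F$ is divisible by $m_{11}$, and the quotient lies in $A'$. The same argument applies to $t=\Psi^*m_{12}$.

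Finally, let $F_0\in A$. By Lemma \ref{local}, we have $(st)^nF_0=\Psi^*F$ for some $n\ge0$ and $F\in A'$. Removing the factors $s$ and $t$ one at a time, we obtain $F_0\in\Psi^*(A')$.
\end{proof}

\subsection{Multiplicities}

Given nonnegative integers $n_1,\ldots,n_4$, consider the partition
\[\pi=(\pi_1,\pi_2,\pi_3):=(n_1+n_2+n_3,\;n_2+n_3,\;n_3)\,.\]
For $a,b\ge0$, we also set
\[d:=|a-b|\,,\qquad e:=2|\pi|+2n_4-a-b\,.\]

\begin{theorem}\label{mult}
We have $c_{a,b}(\nu)=0$ unless $\nu=n_1\eta_1+\cdots+n_4\eta_4$ with nonnegative integers $n_i$. For such $\nu$, the multiplicity $c_{a,b}(\nu)$ is the number of pairs of integers $(u,v)$ satisfying
\begin{equation}\label{pairs}
\pi_1\ge u\ge\pi_2\ge v\ge\pi_3\,,\quad u-v\ge d\,,\quad u+v\ge e\,,\quad u+v\equiv a+b\!\!\pmod 2\,.
\end{equation}
In particular, it is the same for the four groups.
\end{theorem}

\begin{proof}
By the Cauchy formula, the algebra $\C[\Mat_3]^{U\cap S}$ contains one copy of each irreducible polynomial representation of the group $GL_3$ of column operations. The copy indexed by $\pi$ is spanned by products of $n_i$ minors in the first $i$ rows, for $i=1,2,3$. Its image in $A$ has weight $n_1\eta_1+n_2\eta_2+n_3\eta_3$. The subspace of degrees $(p_1,p_2,p_3)$ in the three columns has dimension equal to the Kostka number $K_{\pi,(p_1,p_2,p_3)}$; see \cite{Fu}. The first assertion now follows from Theorem \ref{ring}.

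Multiplying the above subspace by $h^{n_4}q^j$ gives elements of weight $\nu$ and bidegree
\[(p_1+p_3+n_4+j,\;p_2+p_3+n_4+j)\,.\]
Since the $\eta_i$ are linearly independent, the weight $\nu$ component of $A$ is the direct sum of the spaces obtained in this way. We have $p_1+p_2+p_3=|\pi|$, so the bidegree equals $(a,b)$ if and only if
\[p_1-p_2=a-b\qquad\mbox{and}\qquad p_1+p_2=e+2j\,.\]
By the Gelfand-Tsetlin rule, $K_{\pi,(p_1,p_2,p_3)}$ counts the pairs $(u,v)$ interlacing $\pi$ with $u+v=p_1+p_2$ and $u-v\ge|p_1-p_2|$. Summing over $j\ge0$ gives (\ref{pairs}).
\end{proof}

\begin{corollary}\label{support}
The representation $V_\nu$ occurs in $V_{a\theta}\otimes V_{b\theta}$ if and only if $\nu=n_1\eta_1+\cdots+n_4\eta_4$ for nonnegative integers $n_i$ satisfying
\begin{equation}\label{ineq}
\begin{gathered}
n_1+n_2\ge|a-b|\,,\qquad n_1+2n_2+4n_3+2n_4\le a+b\,,\\
n_2+2n_3+n_4\le\min(a,b)\,.
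\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
The three inequalities can be rewritten as
\[\pi_1-\pi_3\ge d\,,\qquad \pi_1+\pi_2\ge e\,,\qquad 2\pi_1\ge d+e\,,\]
and in this form they follow from (\ref{pairs}). Conversely, assume that they hold. Then the interval
\[I:=[\pi_3,\pi_2]\cap[e-\pi_1,\pi_1-d]\]
is nonempty. Note that $d\equiv e\equiv a+b\pmod 2$. If $I$ contains an integer $v\equiv\pi_1-d\pmod 2$, then $(\pi_1,v)$ satisfies (\ref{pairs}).

Otherwise, $I$ consists of a single integer $v$ of the opposite parity. Both endpoints of $[e-\pi_1,\pi_1-d]$ have the parity of $\pi_1-d$, so
\[e-\pi_1<v<\pi_1-d\,.\]
This forces $v=\pi_2=\pi_3$. In this case the pair $(\pi_1-1,v)$ satisfies (\ref{pairs}).
\end{proof}

\begin{example}
For $(a,b)=(2,1)$, Theorem \ref{mult} gives
\[V_{2\theta}\otimes V_\theta=V_{\eta_1}\oplus V_{2\eta_1}\oplus V_{3\eta_1}\oplus V_{\eta_2}\oplus V_{\eta_1+\eta_2}\oplus V_{\eta_1+\eta_4}\,.\]
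The corresponding dimensions in types $F_4$ and $E_8$ are
\begin{align*}
1053\cdot52&=52+1053+12376+1274+29172+10829\,,\\
27000\cdot248&=248+27000+1763125+30380+4096000+779247\,.
\end{align*}
\end{example}

\section{Congruence Conditions in Type $F_4$}\label{cong}

In this section $G$ has type $F_4$. All its representations are self-dual, so $(\lambda,\mu,\nu)$ lies in $\Tens(G)$ if and only if $V_\nu\subset V_\lambda\otimes V_\mu$.

\subsection{The counterexample}

Let $\rho:=\omega_1+\omega_2+\omega_3+\omega_4$.

\begin{corollary}\label{false}
Let $\sigma$ be one of the triples $(\theta,\theta,\omega_4)$ and $(4\theta,4\theta,\rho)$. For $N\ge1$, we have $N\sigma\in\Tens(G)$ if and only if $N$ is even. Consequently, Conjecture {\rm \ref{km} (3)} is false.
\end{corollary}

\begin{proof}
By (\ref{table}), the coordinates of $\omega_4$ and $\rho$ in the basis $\eta_1,\ldots,\eta_4$ are $(0,0,0,\frac12)$ and $(1,1,\frac12,\frac12)$. Both triples satisfy the homogeneous inequalities (\ref{ineq}), the second one strictly. The first assertion thus follows from Corollary \ref{support}.

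Suppose that $\Tens(G)$ is a finite union of sets defined by inequalities only. Then one of these sets contains two distinct even multiples of $\sigma$. By convexity, it also contains an odd multiple, which is a contradiction.
\end{proof}

\begin{remark}
The parity condition found in type $B_2$ in \cite[Theorem 1.3]{KM} also passes to $F_4$, through the Levi subgroup of type $B_2$. This applies, for instance, to the triple $(\omega_2,\omega_2,\omega_1+\omega_2+\omega_4)$, and it gives another way to contradict Conjecture \ref{km} (3). Such examples lie on the boundary of the cone spanned by $\Tens(G)$, in a wall where $\lambda+\mu-\nu$ belongs to the span of the roots of the Levi subgroup. The congruences in Corollary \ref{support} hold for {\em all} components of the tensor product.
\end{remark}

\subsection{Arbitrary pairs of weights}

Given nonzero dominant weights $\lambda$ and $\mu$, consider the semigroup
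\[\Sigma(\lambda,\mu):=\{(N,\nu)\in\Z_{\ge0}\times\Lambda\mid V_\nu\subset V_{N\lambda}\otimes V_{N\mu}\}\,.\]
In order to find the group that it generates, we need a lemma about roots. For $\tau\in T$, let $\Phi_\tau$ be the set of roots which are trivial on $\tau$. For a subsystem $\Phi'\subseteq\Phi$, let $n_\tau(\Phi')$ be the number of positive roots in $\Phi'\setminus\Phi_\tau$. By a {\em proper parabolic subsystem} we mean the set of roots orthogonal to a nonzero weight.

\begin{lemma}\label{count}
Let $\tau\in T$ have prime order, and let $\Phi_1,\Phi_2$ be proper parabolic subsystems. If
\[n_\tau(\Phi_1)+n_\tau(\Phi_2)\ge n_\tau(\Phi)\,,\]
then $\Phi_1$ and $\Phi_2$ both have type $C_3$.
\end{lemma}

\begin{proof}
The system $\Phi$ has $24$ positive roots. A proper parabolic subsystem has $9$ positive roots if its type is $B_3$ or $C_3$, and at most $4$ otherwise. Hence $n_\tau(\Phi)\le18$.

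We use the description of centralizers by the extended Dynkin diagram, whose marks are $1,2,3,4,2$; see \cite[Chapter 8]{Kac}. If $\tau$ has order $2$, then $\Phi_\tau$ has type $B_4$ or $C_3\times A_1$. If $\tau$ has odd prime order, then $\Phi_\tau$ is a proper parabolic subsystem, or else the order is $3$ and $\Phi_\tau$ has type $A_2\times A_2$. This leaves four cases.

{\bf Case 1:} $\Phi_\tau$ has type $A_2\times A_2$, so $n_\tau(\Phi)=18$. Then $\Phi_1$ has type $B_3$ or $C_3$ and is disjoint from $\Phi_\tau$. It contains four roots of the form $\gamma$, $\gamma'$, $\gamma\pm\gamma'$. Since $\tau$ has order $3$, one of them is trivial on $\tau$. This is a contradiction.

{\bf Case 2:} $\Phi_\tau$ has type $B_3$ or $C_3$, so $n_\tau(\Phi)=15$. A parabolic subsystem of one of these two types is the set of roots orthogonal to a given root. Any two roots lie in a parabolic subsystem of rank two, of type $A_2$, $B_2$, or $A_1\times A_1$. The roots orthogonal to this subsystem again form a system of type $A_2$, $B_2$, or $A_1\times A_1$, respectively. Thus, if $\Phi_i$ has type $B_3$ or $C_3$, it shares at least two positive roots with $\Phi_\tau$. Hence $n_\tau(\Phi_i)\le7$ for $i=1,2$, which is a contradiction.

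{\bf Case 3:} $\Phi_\tau$ has type $C_3\times A_1$, so $n_\tau(\Phi)=14$. The fixed subalgebra of an involution of a simple Lie algebra has dimension at least the number of positive roots. In types $B_3$ and $C_3$, this means that at least $(9-3)/2=3$ positive roots are trivial on $\tau$. Hence $n_\tau(\Phi_i)\le6$ for $i=1,2$, which is again a contradiction.

{\bf Case 4:} $\Phi_\tau$ has type $B_4$, so $n_\tau(\Phi)=8$. Here $\Phi_\tau$ contains all the long roots. A proper parabolic subsystem not of type $C_3$ has at most $3$ positive short roots. The short roots of $C_3$ form a system of type $A_3$, in which at most $4$ positive roots take the value $-1$ on $\tau$. Thus $n_\tau(\Phi_i)\le4$, and equality is possible only in type $C_3$. The hypothesis forces equality for $i=1,2$.
\end{proof}

\begin{theorem}\label{lattice}
Let $\lambda$ and $\mu$ be nonzero dominant weights of $F_4$. The group generated by $\Sigma(\lambda,\mu)$ is $\Z\times\Lambda_{\rm long}$ if $\lambda$ and $\mu$ are both multiples of $\theta$, and it is $\Z\times\Lambda$ otherwise.
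\end{theorem}

\begin{proof}
Let us first take $\lambda=a\theta$ and $\mu=b\theta$, with $a,b\ge1$. By Corollary \ref{support}, the group is contained in $\Z\times\Lambda_{\rm long}$. It contains $(1,(a+b)\theta)$. Multiplying $z,f,h,k$ by suitable powers of $s$ and $t$, we see that it also contains $(0,\gamma)$ for
\[\gamma=\eta_1\,,\quad 2\eta_1-\eta_2\,,\quad 2\eta_1-\eta_4\,,\quad 4\eta_1-\eta_3\,.\]
This proves the first assertion.

Now let $\lambda$ and $\mu$ be arbitrary. Let $Y\subset\mathbb{P}(V_\lambda\otimes V_\mu)$ be the product of the orbits of the two highest weight lines, and let $\widehat{Y}$ be the affine cone over $Y$. Its coordinate ring is $\bigoplus_N V_{N\lambda}\otimes V_{N\mu}$. The group $\C^*\times T$ acts on $\widehat Y$, the first factor acting by scalars. Up to the sign of $N$, its weights on $\C[\widehat Y]^U$ are the elements of $\Sigma(\lambda,\mu)$. Assume that these do not generate $\Z\times\Lambda$. Then some element $(c,\tau)$ of prime order acts trivially on $\C[\widehat Y]^U$.

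The regular invariants of a unipotent group on an irreducible affine variety separate the orbits in general position; see \cite{PV}. Hence, for a general $y\in\widehat Y$, there is $u\in U$ with
\[u\tau\cdot y=c^{-1}y\,.\]
If $\tau=1$, then $c=1$, since $u$ is unipotent. Therefore $\tau$ has prime order. The semisimple part of $u\tau$ fixes the point $[y]$ of $Y$, and it is conjugate to $\tau$ under $U$. It follows that $U\cdot C$ is dense in $Y$ for some irreducible component $C$ of the fixed locus $Y^\tau$.

The variety $C$ is stable under the centralizer of $\tau$ in $U$, which is a connected subgroup of codimension $n_\tau(\Phi)$. The density of $U\cdot C$ thus gives
\begin{equation}\label{codim}
\mathrm{codim}_Y\,C\le n_\tau(\Phi)\,.
\end{equation}
On the other hand, $C$ is smooth, projective, and $T$-stable. So it contains a $T$-fixed point, which is given by two extremal weights $w_1\lambda$ and $w_2\mu$. Let $\Phi_1$ and $\Phi_2$ be the sets of roots orthogonal to these weights. The tangent weights at this point are the roots which pair negatively with $w_1\lambda$, together with those which pair negatively with $w_2\mu$. Counting the ones which are nontrivial on $\tau$, we find
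\[\mathrm{codim}_Y\,C=\bigl(n_\tau(\Phi)-n_\tau(\Phi_1)\bigr)+\bigl(n_\tau(\Phi)-n_\tau(\Phi_2)\bigr)\,.\]
By (\ref{codim}) and Lemma \ref{count}, both $\Phi_1$ and $\Phi_2$ have type $C_3$. This means that $\lambda$ and $\mu$ are multiples of $\omega_1=\theta$.
\end{proof}

The semigroup $\Sigma(\lambda,\mu)$ is finitely generated, because the algebra $\C[\widehat Y]^U$ is. Let $\Pi(\lambda,\mu)$ be the polytope obtained by intersecting its real cone with the hyperplane $N=1$. By Theorem \ref{lattice}, this polytope has dimension $4$.

\begin{corollary}
Let $\lambda$ and $\mu$ be nonzero dominant weights of $F_4$, and let $\nu\in\Lambda$ lie in the interior of $\Pi(\lambda,\mu)$. If $\lambda,\mu\in\Z\theta$ and $\nu\notin\Lambda_{\rm long}$, then $N(\lambda,\mu,\nu)\in\Tens(G)$ exactly for even $N$. In all other cases, $N(\lambda,\mu,\nu)\in\Tens(G)$ for all sufficiently large $N$.
\end{corollary}

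\begin{proof}
The first assertion follows from Corollary \ref{support}, since $2\Lambda\subset\Lambda_{\rm long}$. In the remaining cases, $(1,\nu)$ lies in the group generated by $\Sigma(\lambda,\mu)$, by Theorem \ref{lattice}. A finitely generated subsemigroup of a lattice contains all the elements of the group it generates which lie in a suitable translate of its cone \cite{Kh}. Since $(1,\nu)$ is an interior point of the cone, all its large multiples lie in this translate.
\end{proof}

\section{Other Applications}\label{appl}

The inequalities (\ref{ineq}) are the same for the four groups. What distinguishes type $E$ is that the weights $\eta_i$ generate a saturated sublattice of $\Lambda$. This gives the following case of Conjecture \ref{km} (1).

\begin{corollary}
In types $E_6$, $E_7$, and $E_8$, saturation holds for every triple $(a\theta,b\theta,\nu)$.
\end{corollary}

\begin{proof}
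Assume that $N(a\theta,b\theta,\nu)\in\Tens(G)$. By Corollary \ref{support} and the self-duality of the $\eta_i$, we have $\nu=\sum n_i\eta_i$, where the $n_i$ are nonnegative rational numbers satisfying (\ref{ineq}). By (\ref{table}), each $n_i$ is the coefficient of a fundamental weight in $\nu$, so it is an integer. A second application of Corollary \ref{support} completes the proof.
\end{proof}

Chari, Fourier, and Sagaki \cite{CFS} conjectured that $V_\lambda\otimes V_\mu$ embeds into $V_{\lambda'}\otimes V_{\mu'}$ whenever $\lambda+\mu=\lambda'+\mu'$ and
\[\min(\langle\lambda,\gamma\rangle,\langle\mu,\gamma\rangle)\le\min(\langle\lambda',\gamma\rangle,\langle\mu',\gamma\rangle)\qquad\mbox{for all }\gamma\in\Phi^+\,.\]
We obtain this statement when all four weights are multiples of $\theta$.

\begin{corollary}
Let $G$ have type $F_4$, $E_6$, $E_7$, or $E_8$. If $a+b=a'+b'$ and $\min(a,b)\le\min(a',b')$, then $V_{a\theta}\otimes V_{b\theta}$ is isomorphic to a subrepresentation of $V_{a'\theta}\otimes V_{b'\theta}$.
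\end{corollary}

\begin{proof}
Fix $\nu$ and replace $(a,b)$ by $(a',b')$. The partition $\pi$, the number $e$, and the parity condition in (\ref{pairs}) are unchanged, while $d$ does not increase. Hence $c_{a,b}(\nu)\le c_{a',b'}(\nu)$ by Theorem \ref{mult}.
\end{proof}

\end{document}
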